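# Concavity at every Markov order and the optimal input of a constrained channel at high SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Marcus proved that the information rate of an input-constrained memoryless channel is strictly concave, with a unique maximizer, over Markov inputs of a fixed order when the noise is below a threshold that depends on the order. We obtain one threshold for all orders and pass to infinite order. The capacity is achieved by a unique stationary process, which is fully supported and has exponentially decaying memory. The optimal Markov chains and the Markov capacities converge exponentially in the order. Examples show that our regularity hypothesis for concavity cannot be dropped and that the convergence rate is optimal up to the constant in the exponent.

## 1. Introduction

### Setting

Let $\Sigma$ be a mixing shift of finite type on $q$ letters, defined by forbidden words of length $r+1$, with $r\ge1$. Let $S_n$ be its set of admissible words of length $n$. Fix $N$ such that any two admissible words can be joined by a word of length $N$.

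The channel $W$ is memoryless, with an arbitrary output alphabet. We take densities $W(z|a)$ with respect to the sum of the $q$ output laws. For a word $x$, let $W_x=W(\cdot|x)$ be the product density, and for a signed measure $\nu$ on words put $\nu W=\sum_x\nu(x)W_x$. The noise is measured by any $\beta>0$ such that
$$\int\sqrt{W(z|a)W(z|b)}\,dz\le\beta\qquad(a\ne b).$$
For the channel families of [1], after averaging out the i.i.d. state, $\beta\to0$ as $\varepsilon\to0$. Erasure and Gaussian channels are also covered.

For a stationary input law $\nu$ on $\Sigma$, put $J_n(\nu)=I(X_1^n;Z_1^n)$ and
$$I_n=J_{n+1}-J_n=H(Z_0|Z_{-n}^{-1})-H(Z_0|X_0).$$
These functions decrease to the information rate $I_\infty$. The capacity is $C=\sup I_\infty$, and $h$ denotes the input entropy rate.

For $m\ge r$, identify a stationary Markov chain of order $m$ on $\Sigma$ with its marginal $p$ on $S_{m+1}$. These marginals form a polytope $\mathcal M_m$. The Markov capacity is $C^{(m)}=\max_{\mathcal M_m}I_\infty$.

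### Previous results

Han and Marcus [1] fix the order and take an analytic family of finite-output channels. For small enough noise they prove that:

- $I_n$ and $I_\infty$ are strictly concave away from the boundary of $\mathcal M_m$;
- their maximizers are unique;
- these maximizers converge exponentially in $n$.

Their threshold depends on $m$, so the theorem does not allow $m\to\infty$ for a fixed noisy channel.

Li and Han proved concavity for certain finite-state channels and showed that it can fail [2]. They also proved it for first-order inputs to the $(1,\infty)$-RLL erasure channel [3]. Concavity at a fixed order underlies the capacity algorithms of [6, 7].

For the capacity itself, the first terms of small-noise expansions are known [3, 4], and Chen and Siegel [5] proved $C^{(m)}\to C$. Han, Marcus and Wu [8] record the belief that typically $C^{(m)}<C$ for all $m$, and study this for deterministic channels. I know of no earlier threshold uniform in $m$, nor of an exponential bound on $C-C^{(m)}$ in this setting.

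### New results

Suppose a stationary law $\mu$ has transition kernel $g(a|x)$, where $x$ is the infinite past. For $k\ge r$, let $v_k(\mu)$ be the supremum of $|\log g(a|x)-\log g(a|x')|$ over admissible $xa,x'a$ such that $x,x'$ agree in their last $k$ letters. For $\delta,\Gamma>0$ and $0<\lambda<1$, let $\mathcal G(\delta,\Gamma,\lambda)$ be the class of laws with
$$g(a|x)\ge\delta\ \text{ for admissible }xa,\qquad v_k\le\Gamma\lambda^k\ \text{ for }k\ge r.$$

**Theorem 1 (concavity, uniformly in the order).** Given $\Sigma,\delta,\Gamma,\lambda$, there are $\beta_0,K>0$ with the following property. If $\beta\le\beta_0$, then for every $m\ge r$ and every $m\le n\le\infty$,
$$I_n-\frac{e^{-K\beta(m+1)}}{8(m+1)^2}\,h$$
is concave along every line segment contained in $\mathcal M_m\cap\mathcal G(\delta,\Gamma,\lambda)$. In particular, $I_n$ is strictly concave along such segments.

The set $\{p\in\mathcal M_m:p>\delta\}$ used in [1] lies in $\mathcal G(\delta,2^m\log(1/\delta),1/2)$. So Theorem 1 contains the concavity theorem of [1].

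**Theorem 2 (optimal inputs of all orders).** There are $\beta_0,c,\delta>0$, depending only on $\Sigma$, such that the following hold whenever $\beta\le\beta_0$.

(a) Exactly one stationary law $\mu$ achieves $C$, and $\mu\in\mathcal G(\delta,1,\beta^c)$.

(b) For all $m\ge r$ and $m\le n\le\infty$, the function $I_n$ has a unique maximizer $p_{m,n}$ on the whole of $\mathcal M_m$, and is strictly concave near it.

(c) Let $p_m^*$ be the marginal of $\mu$ on $S_{m+1}$, and put $\|v\|=\max_x|v(x)|/p_m^*(x)$. Then
$$\|p_{m,n}-p_m^*\|\le\beta^{cm},\qquad \|p_{m,n}-p_{m,\infty}\|\le\beta^{cn}.$$

(d) For all $m\ge r$,
$$C-\beta^{cm}\le C^{(m)}\le C\le\max_{\mathcal M_m}I_m\le C+\beta^{cm}.$$

The function $I_m$ is concave on all of $\mathcal M_m$, because conditional entropy is concave in the joint law. So (d) determines $C$ to within $\beta^{cm}$ by a concave program in at most $q^{m+1}$ variables.

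**Theorem 3 (sharpness).**

(a) Take the unconstrained four-letter erasure channel with any erasure probability $\varepsilon\in(0,1)$, and any $\delta<1/4$. For all large odd $m$, $I_\infty$ is strictly convex along some segment in $\mathcal M_m$ on which all transition probabilities exceed $\delta$.

(b) Take the constraint forbidding $11$ and the Z-channel $W(0|0)=1$, $W(0|1)=\varepsilon\in(0,1/2]$. Then
$$C=\log\frac{1+\sqrt{1+4(1-\varepsilon)\varepsilon^{\varepsilon/(1-\varepsilon)}}}{2},$$
and $C^{(m)}<C$ for every $m$. There are constants $c,K>0$ such that $\varepsilon^{Km}\le C-C^{(m)}\le\varepsilon^{cm}$ for all small $\varepsilon$ and all $m\ge1$.

Uniqueness in Theorem 2(a) in fact holds at every noise level, provided the channel has linearly independent rows (Proposition 4). We do not decide whether $C^{(m)}<C$ for the constrained binary symmetric channel.

The proofs borrow the exchange of two replicas from disagreement percolation [9], the regeneration construction for chains with long memory [10], and Csiszár's Pythagorean inequality [11].

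**Conventions.** The positive constants $K$ and $c$ may change from line to line. They, and the meaning of "small $\beta$", depend only on $\Sigma$ and on any fixed class parameters. They never depend on $m$, $n$ or $W$. We write $D(P\|Q)=\int P\log(P/Q)$ even when $Q$ is not normalized, and $d$ for Hamming distance.

## 2. Preliminaries and uniqueness

Maximum-likelihood decoding of one letter errs with probability at most $q\beta$. If $q\beta\le1/4$, its confusion matrix therefore has an inverse of $\ell^1$ norm at most 2. Taking tensor powers gives, for signed $\nu$ on $S_n$,
$$\|\nu\|_1\le2^n\|\nu W\|_1.\tag{1}$$

Let $\mu$ be a fully supported stationary law, with marginals $\mu_n$. Put $D_n(x)=D(W_x\|\mu_nW)$ for $x\in S_n$, with $D_0=D_{-1}=0$, and
$$V_n(x_1^n)=D_n(x_1^n)-D_{n-1}(x_1^{n-1})-D_{n-1}(x_2^n)+D_{n-2}(x_2^{n-1}).$$
For every stationary $\nu$,
$$J_n(\nu)=\nu(D_n)-D(\nu_nW\|\mu_nW),\tag{2}$$
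and hence
$$I_n(\nu)=\sum_{k=1}^{n+1}\nu(V_k)-\big[D(\nu_{n+1}W\|\mu_{n+1}W)-D(\nu_nW\|\mu_nW)\big].\tag{3}$$
The bracket is nonnegative, and vanishes for $\nu=\mu$.

Identity (2) gives the usual dual criterion: *if $D_n=nC'+O(1)$ uniformly on $S_n$, then $C=C'$ and $\mu$ achieves it.*

Write $C_n$ for the maximum of $I(X_1^n;Z_1^n)$ over all laws on $S_n$.

**Proposition 4.** If the densities $W(\cdot|a)$ are linearly independent, exactly one stationary law achieves $C$.

*Proof.* Let $n\ge r$. Concatenate independent optimal $n$-blocks, with connecting words of length $N$, and randomize the origin. This gives $C_n\le(n+N)C$.

The function $I_\infty$ is upper semicontinuous, being a decreasing limit of continuous functions. It is affine, since $J_n$ of a mixture of two laws is within $\log2$ of the corresponding average. So the maximizers form a nonempty compact face of the set of stationary laws. If this face is not a point, it contains distinct ergodic laws $\nu,\nu'$. Both satisfy $J_n\ge nC$.

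Fix $k$ and let $n=(k+1)L+N$. For $1\le j\le k$, form an input from a $\nu$-word of length $jL$, a connecting word, and an independent $\nu'$-word of length $(k+1-j)L$. Its mutual information is at least $(k+1)LC$.

Choose a word $u$ with $\nu(u)\ne\nu'(u)$. By linear independence, the indicator of $u$ has a bounded unbiased estimator from the corresponding outputs. Average this estimator over successive stretches of length $L$. By the ergodic theorem and Chebyshev's inequality, the averages identify $j$ with error probability tending to 0 as $L\to\infty$.

Now choose $j$ uniformly. Fano's inequality gives
$$(k+1)LC+\log k-o(1)\le C_n\le(k+1)LC+2NC.$$
This is false when $\log k>2NC$. ∎

## 3. Two estimates

Every $\mu\in\mathcal G(\delta,\Gamma,\lambda)$ satisfies, for $x,y\in S_n$,
$$\mu(x)\ge\delta^{N+n},\qquad\mu(y)\le K^{d(x,y)}\mu(x).\tag{4}$$
The first bound follows from mixing. For the second, compare the $i$th conditional probabilities of the two words. Their ratio is always bounded. It is at most $e^{\Gamma\lambda^k}$ if the words agree on $[i-k,i]$ with $k\ge r$, and it is 1 if they agree on $[1,i]$.

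**Lemma 5 (revealing inputs).** Let $\mu$ be a strictly positive measure on $S_n$ with $\mu(y)\le\Lambda^{d(x,y)}\mu(x)$. For $A\subset[1,n]$, let $W^A$ be the channel that is noiseless on $A$ and equals $W$ elsewhere. For a signed measure $\nu$ put
$$\mathcal E_A=\int\frac{(\nu W^A)^2}{\mu W^A}.$$
For small $\beta$, with constants depending only on $q,r,\Lambda$,
$$\mathcal E_A\le e^{K\beta|A|}\mathcal E_\emptyset\le2^{|A|}\mathcal E_\emptyset.$$

*Proof.* Normalize $\mu$ and let $X\sim\mu$. Put $f=\nu/\mu$ and $f_A=E[f(X)|Z,X_A]$, so that $\mathcal E_A=Ef_A^2$. We show by downward induction on $A$ that
$$\mathcal E_{A\cup j}\le(1-K\beta)^{-1}\mathcal E_A\le2\mathcal E_A\qquad(j\notin A).$$

Let $X'$ be a conditionally independent copy of $X$ given $(Z,X_A)$. Writing a conditional variance in terms of two copies gives
$$\mathcal E_{A\cup j}-\mathcal E_A\le2E[f_{A\cup j}^2;\,X_j\ne X'_j].$$
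Link two sites at which $X$ and $X'$ disagree if their distance is at most $r$. Let $\mathcal R$ be the component of $j$, and let $\bar R$ denote the $r$-neighbourhood of a set $R$. The event $\{\mathcal R=R\}$ is determined by $X'$ and $X_{\bar R}$. Conditional Jensen therefore gives
$$E[f_{A\cup j}^2;\,X_j\ne X'_j]\le\sum_{R\ni j}E[f_{A\cup\bar R}^2;\,\mathcal R=R].$$

On $\{\mathcal R=R,\ X'_R=y_R\}$, resetting $X'_R$ to $X_R$ is injective. It yields an admissible word, because a window of length $r+1$ meets at most one component. Using $\min(1,t)\le\sqrt t$, we obtain
$$P(\mathcal R=R,\,X'_R=y_R\mid X,Z)\le\Big(\Lambda^{|R|}\frac{W(Z_R|y_R)}{W(Z_R|X_R)}\Big)^{1/2}.$$
The function $f_{A\cup\bar R}$ does not depend on $Z_R$. Integrating over $Z_R$ and summing over $y_R$ bounds the term indexed by $R$ by $(q\sqrt\Lambda\beta)^{|R|}\mathcal E_{A\cup\bar R}$.

By induction, $\mathcal E_{A\cup\bar R}\le2^{(2r+1)|R|}\mathcal E_{A\cup j}$. There are at most $kr^{k-1}$ possible sets $R$ of size $k$. Summing gives $\mathcal E_{A\cup j}-\mathcal E_A\le K\beta\,\mathcal E_{A\cup j}$. ∎

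**Lemma 6 (locality).** Let $\mu\in\mathcal G(\delta,\Gamma,\lambda)$. There are $K=K(\Sigma,\delta)$ and $s=s(\Gamma,\lambda)>1$ such that
$$|V_n|\le K^n\beta+v_{n-2}(\mu)\qquad(n\ge r+2),\tag{5}$$
$$|V_n|\le Kn\big(s^{-n/2}+K^n\beta^{n/(16r)}\big)^{1/2}\qquad(n\ge6r).\tag{6}$$
If $\Gamma=1$ and $\lambda\le1/9$, one may take $s=\lambda^{-1/2}$. Consequently, for fixed $\delta,a>0$ and small $\beta$,
$$\mu\in\mathcal G(\delta,1,\beta^a)\quad\Longrightarrow\quad|V_n|\le\beta^{cn}\quad(n\ge r+2).\tag{7}$$

*Proof.* Fix $x\in S_n$, and let $E_x$ denote expectation over $Z\sim W_x$. By Jensen's inequality and (4),
$$0\le-\log\mu(x)-D_n(x)\le2\log\sum_y\sqrt{\mu(y)/\mu(x)}\,\beta^{d(x,y)}\le K^n\beta.$$
Also $|\log\mu(x_n|x_1^{n-1})-\log\mu(x_n|x_2^{n-1})|\le v_{n-2}$. This proves (5).

For (6), take independent $Y,Y'\sim\mu$. Then $V_n(x)=E_x\log(\Phi_2/\Phi_1)$, where
$$\Phi_1(z)=E\big[W(z_1^n|Y_1^n)\,W(z_2^{n-1}|Y'^{\,n-1}_2)\big],\qquad
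\Phi_2(z)=E\big[W(z_1^{n-1}|Y_1^{n-1})\,W(z_2^n|Y'^{\,n}_2)\big].$$

*Regeneration.* For $k\ge r$, let $g_k$ be the infimum of $g$ over pasts with the same last $k$ letters, and put $g_{r-1}=0$. Given $Y$, choose independent lengths $\ell_i\ge r$ with
$$P(\ell_i\le k\mid Y)=(g_k/g)(Y_i|Y_{<i})\ge e^{-\Gamma\lambda^k}.$$
The pair $(Y_i,\ell_i)=(a,k)$ then has transition probability $g_k-g_{k-1}$, which involves only the preceding $k$ letters. Choose $\ell_i'$ for $Y'$ in the same way.

Call $j\in[r+1,n-1]$ a *candidate* if $Y=Y'$ on $[j-r+1,j]$. Call it a *regeneration* if, in addition,
$$\max(\ell_i,\ell_i')\le i-j-1+r\qquad\text{for all }j<i\le n.$$
Exchange the letters and lengths of the two replicas after the first regeneration. This is a measure-preserving involution, and it interchanges the integrands of $\Phi_1$ and $\Phi_2$. Thus
$$\Phi_1(1-p_1)=\Phi_2(1-p_2),$$
where $p_i(z)$ is the probability of no regeneration under the law tilted by the $i$th integrand. Tilting does not change the law of the lengths given $Y,Y'$.

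*Many candidates give a regeneration.* Condition on $Y,Y'$, and suppose there are at least $n/2$ candidates. Test the first candidate $j$ by inspecting $i=j+1,j+2,\dots$. If the test first fails at $i=j+T$, continue with the first candidate that is at least $j+T$. Successive tests use disjoint sets of variables.

Each test satisfies $P(T=k)\le2\Gamma\lambda^k$ and $P(\text{failure})\le1-e^{-2\Gamma/(1-\lambda)}$. So $E[s^T;\text{failure}]\le1$ for some $s>1$. When $\Gamma=1$ and $\lambda\le1/9$, the value $s=\lambda^{-1/2}$ works. If every test fails, the values of $T$ sum to at least $n/2$. This has probability at most $s^{-n/2}$.

*There are usually many candidates.* Suppose each replica differs from $x$ in fewer than $n/(16r)$ of its observed sites. Then there are at least $n-1-r-n/8\ge n/2$ candidates. On an observed interval, the posterior probability of a word $y$ has $E_x$-mean at most $\sqrt{\mu(y)/\mu(x)}\,\beta^{d(x,y)}$. Hence
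$$E_xp_i\le\tau:=s^{-n/2}+K^n\beta^{n/(16r)}.$$

Where $p_1,p_2\le1/2$, we have $|\log(\Phi_2/\Phi_1)|\le2(p_1+p_2)$. The remaining event has probability at most $4\tau$.

On each of the four intervals, the likelihood ratio $\mu W/W_x$ is at least $K^{-n}$ and has $E_x$-mean at most 1. Its logarithm therefore has $L^2$ norm at most $Kn$, and the same follows for $\log(\Phi_2/\Phi_1)$. Cauchy–Schwarz now gives (6). ∎

## 4. Proof of Theorem 1

Let $\nu_t$ be the chain with marginal $p+tv$, where $\mu=\nu_0\in\mathcal G(\delta,\Gamma,\lambda)$. Primes denote derivatives at $t=0$. Using the marginals of $v$ and $p$, define
$$a_i=(v/p)(X_i^{i+m}),\qquad b_i=(v/p)(X_i^{i+m-1}),\qquad f_i=a_i-b_i,\qquad\sigma^2=Ef_i^2.$$
Both $b_i$ and $b_{i+1}$ are conditional expectations of $a_i$. Hence
$$-h''=Ea_i^2-Eb_i^2=\sigma^2=E(a_i-b_{i+1})^2.$$
In particular $\|b_{i+1}-b_i\|_2\le2\sigma$. By the Markov property, the $f_i$ are martingale differences.

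By (4), $|a_i-a_{i+1}|\le K^m\sigma$ pointwise. Any two words of $S_{m+1}$ occur in one admissible word at distance $m+1+N$, and $Ea_i=0$. Thus
$$\max|v/p|\le K^m\sigma.\tag{8}$$
In particular, $h$ is strictly concave.

Let $m\le n<\infty$, and let $F_n$ be the Fisher information of $Z_1^n$ at $t=0$. Marginals of length at most $m+1$ are affine in $t$. Differentiating (3) twice therefore gives
$$I_n''=-(F_{n+1}-F_n)+\sum_{k=m+2}^{n+1}\nu''(V_k).\tag{9}$$

**The Fisher term.** On the window $[-m,0]$, let $Tf=E[f|Z_{-m}^0]$. Lemma 5 says that $T^*T\ge e^{-K\beta(m+1)}$. So $\gamma=T(T^*T)^{-1}f_{-m}$ is a function of $Z_{-m}^0$ with
$$E[\gamma|X]=f_{-m},\qquad E\gamma^2\le e^{K\beta(m+1)}\sigma^2.$$

Let $\alpha_G$ be the score of $Z_G$. Scores of smaller windows are conditional expectations of scores of larger ones. So deleting either endpoint from a window of length $n+1$ changes its score by exactly $u:=(F_{n+1}-F_n)^{1/2}$ in $L^2$. Shifting the window $m+1$ times gives
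$$\|\alpha_{[-n,0]}-\alpha_{[-n-m-1,-m-1]}\|_2\le2(m+1)u.$$

Now $E[\gamma\,\alpha_{[-n,0]}]=(E_t\gamma)'=E[a_{-m}f_{-m}]=\sigma^2$. On the other hand, $\gamma$ is orthogonal to all functions of $Z_{<-m}$, because $f_{-m}$ is a martingale difference. Cauchy–Schwarz yields
$$F_{n+1}-F_n\ge\frac{e^{-K\beta(m+1)}}{4(m+1)^2}\,\sigma^2.\tag{10}$$

**The remainder.** Differentiate the product formula for the probability of a word of length $k=m+\ell$. With sums over $1\le i\le\ell$,
$$\frac{\nu''}{\mu}=\Big(\sum f_i\Big)^2-\sum f_i^2+2\sum f_i(b_1-b_i).$$
So $\nu''$ has $\ell^1$ norm at most $2\ell\sigma^2+2\ell(\ell-1)\sigma^2\le2k^2\sigma^2$ on $S_k$.

For $k\ge m+2$ we have $v_{k-2}(\mu)=0$. For small $\beta$, Lemma 6 then gives $|V_k|\le\min(K^k\beta,K\rho^k)$ with a fixed $\rho<1$. Since $m+1\le k$, the sum in (9) is bounded by the right side of (10) multiplied by
$$8\sum_{k\ge1}k^4e^{K\beta k}\min(K^k\beta,K\rho^k).$$
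This factor does not depend on $m$ or $n$, and it tends to 0 with $\beta$ by dominated convergence. Once it is at most $1/2$, (9) and (10) prove the theorem for finite $n$. Pointwise convergence gives the case $n=\infty$. ∎

## 5. Optimal inputs on finite blocks

This section contains the main estimate. Here $r=1$, constants depend only on $q$, and $\theta=\beta^{1/10}$.

For each $n$, choose a law $P_n$ on $S_n$ attaining $C_n$. Put $w=e^{C_n}P_n$ on $S_n$, $w(\emptyset)=1$, and $Q_n=wW$. The Kuhn–Tucker conditions for capacity [12, §4.5] become
$$D(W_x\|Q_n)\le0\quad(x\in S_n),\qquad\text{with equality if }w(x)>0.\tag{11}$$
Define $\kappa$ on admissible words recursively by
$$w(x)=\sum_\pi\prod_{B\in\pi}\kappa(x_B),\tag{12}$$
where $\pi$ runs over the partitions of the positions of $x$ into intervals, called *blocks*. (These are Boolean cumulants.) Put $\|\kappa\|_{(n)}^2=\int(\kappa W)^2/Q_n$, with $\kappa$ restricted to $S_n$.

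**Proposition 7.** For small $\beta$, the function $w$ is strictly positive, $1/2\le w\le1$ on letters, and for every $n\ge2$,
$$\max_{S_n}|\kappa|\le\theta^{n/2},\qquad\|\kappa\|_{(n)}\le\theta^{n+1}/n^2.\tag{13}$$

The second bound drives the induction. It is measured at the output, so the exponential cost (1) of inverting the channel does not accumulate from one length to the next.

*Proof.*

**Step 1: short words.** Since $Q_n\ge w(x)W_x$, (11) gives $w\le1$. By Jensen's inequality it also gives
$$1\le\int\sqrt{W_xQ_n}\le\sqrt{w(x)}+q^n\beta.$$
So $w=1+O(\beta)$ on $S_1$ and $S_2$, and $\kappa=O(\beta)$ on $S_2$. As $\|\kappa\|_{(2)}^2\le\sum\kappa^2/w$, (13) holds for $n=2$.

Now let $n\ge3$ and assume (13) for smaller lengths. Put $\tilde w=w-\kappa$. On $S_n$, this involves only values of $\kappa$ on shorter words.

**Step 2: approximate multiplicativity.** For nonempty $u,v$ with $uv$ admissible, we claim that
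$$\tfrac12\le\frac{w(uv)}{w(u)w(v)}\le\tfrac32\quad(|uv|<n),\qquad
\tfrac12\le\frac{\tilde w(uv)}{w(u)w(v)}\le\tfrac32\quad(|uv|\le n).\tag{14}$$
Induct on $|uv|$. For shorter words, deleting an end letter multiplies $w$ by at most 4. In (12), the partitions that separate $u$ from $v$ contribute $w(u)w(v)$. Classify the others by the block that straddles the junction. Their total relative contribution is at most $\sum_{i,j\ge1}(4\sqrt\theta)^{i+j}\le1/2$. This proves (14), and positivity with it.

By (14), for a nonempty set $A$ of positions, the weight of a word is within a factor $K^{|A|}$ of the product of the weights of the pieces left after deleting $A$. In particular, Lemma 5 applies to $w$ on $S_k$ for every $k<n$, with an absolute constant $\Lambda$.

**Step 3: a Pythagorean inequality.** Let $L=[1,n-1]$, $R=[2,n]$ and $M=[2,n-1]$, and let $Q_L,Q_R,Q_M$ be the densities $wW$ on these intervals. Put
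$$\tilde Q=\tilde wW,\qquad\hat Q=Q_LQ_R/Q_M,$$
with $0/0=0$. Equality holds in (11) at smaller lengths, so $D(W_x\|\hat Q)=0$ for all $x\in S_n$.

Let $\mathsf D(P\|Q)=\int(P\log(P/Q)-P+Q)\ge0$. By (11),
$$\mathsf D(\tilde Q\|\hat Q)-\mathsf D(\tilde Q\|Q_n)-\mathsf D(Q_n\|\hat Q)
=-\sum_x(\tilde w(x)-w(x))D(W_x\|Q_n)\ge0.$$
We use the elementary inequalities
$$(\sqrt t-1)^2\le t\log t-t+1\le\frac{(t-1)^2}{\max(1,\sqrt t)}.$$
They give
$$\int\Big(\sqrt{Q_n}-\sqrt{\tilde Q}\Big)^2\le\alpha^2:=\int\frac{(\tilde QQ_M-Q_LQ_R)^2}{\Psi},\tag{15}$$
where
$$\Psi=\max\Big\{Q_MQ_LQ_R,\ Q_M^{3/2}(Q_LQ_R\tilde Q)^{1/2}\Big\}.$$
Steps 4–7 show that $\alpha\le K\theta^{n+2}/n^2$.

**Step 4: cancellation.** Expand $\tilde QQ_M$ and $Q_LQ_R$ using (12). Each term consists of two partitioned words, or *replicas*, $(y,\pi)$ and $(y',\pi')$.

- In the first product (type 1), their domains are $[1,n]$ and $M$, and $\pi\ne\{[1,n]\}$.
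- In the second product (type 2), their domains are $L$ and $R$.

Call $j\in[1,n-1]$ a *cut* if no block of either partition contains both $j$ and $j+1$. Call the cut *good* if $y$ and $y'$ agree at the site $\max(j,2)$.

Exchange the parts of the replicas to the right of the first good cut. This preserves admissibility, the weight of the term, and the set of good cuts. It interchanges the two types. So all terms with a good cut cancel in $\tilde QQ_M-Q_LQ_R$.

**Step 5: grouping the remaining terms.** Call a block *maximal* if it is not strictly contained in a block of the other partition. An interval that is a block of both partitions counts twice. The maximal blocks determine the cuts.

For a maximal block $B$, let $B^\circ$ be the set of sites of $B\cap M$ that lie in no maximal block of the other partition. It is an interval, possibly empty. It is empty if $|B|=1$.

Given the maximal blocks, the other replica may partition each $B^\circ$ arbitrarily, except that it may not use $B$ itself. By (12), summing over these partitions gives $w$ of that replica's word on $B^\circ$, or $\tilde w$ if $B^\circ=B$. By (14), this factor is positive and at most $3w$.

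Define the *hole* $H_B$ to be the set of sites strictly between the first and last sites of $B^\circ$ where $y=y'$. It is empty if there are fewer than two such sites. Put $A=[1,n]\setminus\bigcup_BH_B$.

The *record* $\xi$ of a term consists of its type, the maximal blocks of each replica, the holes, and the letters of both replicas on $A$. The letters that decide whether a cut is good all lie in $A$. So, given a record without good cuts, the holes can be filled admissibly and independently in each replica, with no other restriction.

Let $T_\xi(z)$ be the sum of all terms with record $\xi$. For a hole $H$, put
$$q_H(z_H)=\sum_u w(u)W(z_H|u),$$
summed over its admissible fillings $u$, with $q_\emptyset=1$. This function is the same for the two replicas, since they agree at both neighbours of $H$. A maximal block meets no hole other than its own. Therefore
$$|T_\xi|\le K^{|A|}\,W(z_A|y_A)\,W(z_A|y'_A)\prod_B|k_B|\,q_{H_B}.\tag{16}$$
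Here each likelihood is restricted to the domain of its replica. The function $k_B(z_{H_B})$ is $\kappa W^{A\cap B}$ on the block $B$, evaluated at the recorded letters of the replica that owns $B$.

By Step 2 and Lemma 5,
$$\int k_B^2/q_{H_B}\le K^{|A\cap B|}\,\|\kappa\|_{(|B|)}^2\qquad(|B|\ge2).\tag{17}$$
For singleton blocks, $|k_B|\le1$.

**Step 6: the norm of one group.** Consider any of $\tilde Q,Q_L,Q_R,Q_M$, and a replica whose domain contains the corresponding interval. Keep only the words that agree with this replica on $A$. By Step 2, the density is at least $K^{-|A|}\prod_Bq_{H_B}$ times that replica's likelihood on the sites of $A$ in the interval.

For type 1, use the second expression in $\Psi$. Bound $Q_M$ using $y'$ and the other three densities using $y$. For type 2, use the first expression. Bound $Q_L$ using $y$, $Q_R$ using $y'$, and $Q_M$ by the geometric mean of its two bounds. In both cases,
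$$\Psi\ge K^{-|A|}\,W(z_1|y_1)\,W(z_n|y^*_n)\prod_{j\in A\cap M}\big(W(z_j|y_j)W(z_j|y'_j)\big)^{3/2}\prod_Bq_{H_B}^3,$$
where $y^*$ is the replica containing site $n$. The function $T_\xi$ vanishes wherever this lower bound does.

Let $e$ be the number of disagreement sites in $A\cap M$. In $\int T_\xi^2/\Psi$, each of them contributes a factor $\int\sqrt{W(\cdot|y_j)W(\cdot|y_j')}\le\beta$. Every other site of $A$ contributes 1. By (16), (17) and the induction hypothesis,
$$\Big(\int T_\xi^2/\Psi\Big)^{1/2}\le K^{|A|}\,\theta^{5e}\prod_{|B|\ge2}\frac{\theta^{|B|+1}}{|B|^2}.\tag{18}$$

**Step 7: summing over records.** Call a maximal block *long* if $|B|\ge2$. Let $\ell$ be the number of long blocks, and let $o$ be the number of sites lying in two of them.

Suppose site $j$ lies in no long block. Then $\min(j,n-1)$ is a cut. It is not good, so the site of $M$ nearest to $j$ is a disagreement site in $A$. Thus at most $3e$ sites lie in no long block, and
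$$\sum_{B\text{ long}}|B|\ge n-3e+o.$$
The exponent of $\theta$ in (18) is therefore at least $n+\omega$, where $\omega=\ell+o+2e$.

We have $\omega\ge2$. Indeed, if $e=0$ there are no cuts, and since $[1,n]$ is not a block, this forces $\ell\ge2$.

An agreement site in $A\cap M$ either lies in two long blocks, or is the first or last agreement site of $B^\circ$ for a long block $B$. Hence
$$|A|\le2+e+o+2\ell\le2+2\omega.$$

A record with $|A|=t$ is determined by the lengths $h_1,\dots,h_k$ of its nonempty holes, where $k\le t$, together with one of at most $K^t$ labellings of the successive sites of $A$. The labels give the type, the letters, the endpoints of maximal blocks, and whether a hole follows. If $k\ge1$, some $h_i$ is at least $(n-t)/k\ge n/(k(t+1))$, so
$$\sum_{h_1+\dots+h_k=n-t}\ \prod_ih_i^{-2}\le K^t/n^2.$$
If $k=0$, then $t=n$ and the same bound is trivial. Distinct holes lie in distinct long blocks, so $\prod|B|^{-2}\le\prod h_i^{-2}$. The triangle inequality and (18) give
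$$\alpha\le\frac{\theta^n}{n^2}\sum_tK^t\,\theta^{\max(2,\,t/2-1)}\le\frac{K\theta^{n+2}}{n^2}.$$

**Step 8: closing the induction.** We have $\kappa W=Q_n-\tilde Q$, and both densities have mass at most $2q^n$. By (1), (15) and Cauchy–Schwarz,
$$\max_{S_n}|\kappa|\le K^n\alpha\le\theta^{n/2}.$$
The argument of Step 2 now applies to $w$ on $S_n$. It gives $w>0$ and $\tilde w\le3w$. Hence $\tilde Q\le3Q_n$, and (15) yields
$$\|\kappa\|_{(n)}\le(1+\sqrt3)\,\alpha\le\theta^{n+1}/n^2.$$
None of the smallness conditions on $\theta$ depends on $n$. ∎

## 6. Proof of Theorem 2

### Part (a)

Uniqueness follows from (1) and Proposition 4. We construct $\mu$, first for $r=1$.

Let $u^{(i)}$ be the word $u$ with its last $i$ letters removed. By (14), $\rho(u):=w(u)/w(u^{(1)})$ lies in $[1/4,3/2]$. Classifying the partitions in (12) by their last block gives
$$\rho(u)=\sum_{j=1}^{|u|}\frac{\kappa(\text{last }j\text{ letters of }u)}{\rho(u^{(1)})\cdots\rho(u^{(j-1)})}.$$
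Let $\Delta_k$ be the supremum of $|\rho(u)-\rho(u')|$ over words with a common suffix of length $k\ge1$. By (13),
$$\Delta_k\le\sum_{j=2}^k(4\sqrt\theta)^j\sum_{i=1}^{j-1}\Delta_{k-i}+2\sum_{j>k}(4\sqrt\theta)^j.$$
Induction gives $\Delta_k\le\theta^{k/4}$ for small $\theta$. So $\phi(x)=\lim_n\log\rho(x_{-n}^0)$ exists on infinite pasts. It satisfies $|\phi|\le\log4$, and it varies by at most $4\theta^{k/4}$ among pasts with the same last $k$ letters.

Let $\mathcal Lf(x)=\sum_ae^{\phi(xa)}f(xa)$, summed over admissible $xa$. By the Ruelle–Perron–Frobenius theorem [13, Theorem 1.7], there is a real $C'$ such that $e^{-nC'}\mathcal L^n1$ converges uniformly to a positive continuous function $\psi$ with $\mathcal L\psi=e^{C'}\psi$. Clearly $|C'|\le\log(4q)$.

Pasts with the same last $k\ge1$ letters have the same continuations. So $\log\psi$ varies by at most $\sum_{j>k}4\theta^{j/4}$ among them. The identity $\psi=e^{-(N+1)C'}\mathcal L^{N+1}\psi$ and mixing then give $\max\psi/\min\psi\le K$.

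It follows that
$$g(a|x)=e^{\phi(xa)-C'}\,\psi(xa)/\psi(x)$$
is a continuous transition kernel with $g\ge\delta(\Sigma)$ and $v_k\le K\theta^{(k+1)/4}\le\theta^{k/4}$. Let $\mu$ be a stationary law with this kernel.

Telescoping shows that $\mu(x)$ is within a constant factor of $e^{-nC'}w(x)$ on $S_n$. Since $w>0$, equality holds everywhere in (11). Hence $D_n=nC'+O(1)$, and $\mu$ achieves $C=C'$.

For general $r$, use nonoverlapping $r$-blocks as letters. The new constraint is mixing and of order 1, and the new channel satisfies the same bound $\beta$. The construction gives the unique optimal block-stationary law $\mu$. Its shift by one original letter has the same information rate, so by uniqueness $\mu$ is stationary.

Its one-letter kernel is a marginal of its block kernel. Since $\lfloor k/r\rfloor\ge k/(2r)$ for $k\ge r$, we get $\mu\in\mathcal G(\delta,1,\beta^c)$. Moreover,
$$D_n=nC+O(1)\quad\text{uniformly on }S_n,\text{ for }n\text{ divisible by }r.\tag{19}$$

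### Part (d)

By (7), for every stationary $\nu$ the series $\sum_k\nu(V_k)$ converges. Its sum is $\lim\nu(D_n)/n$, which equals $C$ by (19). Then (3) and (7) give $I_m(\nu)\le C+\beta^{cm}$.

The Markov chain $\nu$ with marginal $p_m^*$ satisfies $\nu_n\le e^{nv_m(\mu)}\mu_n$. By (2) and (19), its rate is at least $C-v_m(\mu)$.

We can therefore fix $c_1>0$ such that, with $\eta_m=\beta^{c_1m}$,
$$I_\infty(p_m^*)\ge C-\eta_m,\qquad\max_{\mathcal M_m}I_m\le C+\eta_m.\tag{20}$$
Finally, $I_m(p_m^*)=I_m(\mu)\ge C$. This proves (d).

### Parts (b) and (c)

Consider the convex set
$$\mathcal N_m=\{p\in\mathcal M_m:\|p-p_m^*\|\le\eta_m^{1/4}\}.$$
Its chains have transition probabilities at least $\delta/2$. They satisfy $v_k\le v_k(\mu)+K\eta_m^{1/4}$ for $r\le k<m$, and $v_k=0$ for $k\ge m$. Hence, with $c_2>0$ independent of $m$,
$$\mathcal N_m\subset\mathcal G(\delta/2,1,\beta^{c_2})\subset\mathcal G(\delta/2,1,1/2).$$
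Theorem 1 and (8) give, for $p,p'\in\mathcal N_m$ and $m\le n\le\infty$,
$$I_n\Big(\frac{p+p'}2\Big)\ge\frac{I_n(p)+I_n(p')}2+K^{-m}\|p-p'\|^2.\tag{21}$$

We claim that, for every $p\in\mathcal M_m$,
$$I_m(p)\ge C-\eta_m\quad\Longrightarrow\quad\|p-p_m^*\|<\eta_m^{1/4}.\tag{22}$$
Suppose not. Since $I_m$ is concave on all of $\mathcal M_m$, the segment from $p_m^*$ to $p$ contains a point $p'$ with $\|p'-p_m^*\|=\eta_m^{1/4}$ and $I_m(p')\ge C-\eta_m$. Applying (20) and (21) to $p'$ and $p_m^*$ gives $K^{-m}\eta_m^{1/2}\le2\eta_m$. For small $\beta$, this is false for every $m$.

Maximizers of $I_n$ on $\mathcal M_m$ exist by upper semicontinuity. Since $I_m\ge I_n\ge I_\infty$, (20) and (22) place them all in the relative interior of $\mathcal N_m$. By (21) there is only one. This proves (b) and the first bound in (c).

For $p\in\mathcal N_m$, apply (3) and (7) with the chain $p$ itself as the reference law. This gives $0\le I_n(p)-I_\infty(p)\le\beta^{cn}$. So $p_{m,n}$ maximizes $I_\infty$ to within $\beta^{cn}$, and (21) yields
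$$\|p_{m,n}-p_{m,\infty}\|^2\le K^m\beta^{cn}.$$
Since $m\le n$, decreasing $c$ gives the second bound in (c). ∎

## 7. Proof of Theorem 3

### Part (a)

Write $X_i=(U_i,U_i')\in\{\pm1\}^2$ and $m=2\ell-1$, with $\ell\ge2$. Fix $s\in(0,1)$ with $(1-s)/4>\delta$.

Define $\mu$ as follows. The $U_i'$ are i.i.d. uniform and independent of $U$. The process $U$ consists of $\ell$ interleaved independent symmetric Markov chains, for which the products $e_i=U_iU_{i-\ell}$ are i.i.d. with mean $s$. All transition probabilities of $\mu$ are $(1\pm s)/4$.

Put $\chi_i=U'_{i+1}\cdots U'_{i+m}$ and
$$f_i=f(X_i^{i+m})=(U_i-sU_{i+\ell})\,\chi_i-(U_{i+m}-sU_{i+m-\ell})\,\chi_{i-1}.$$
This has conditional mean zero given either the first $m$ or the last $m$ letters of its window. So, if $p$ is the marginal of $\mu$, then $p(1+tf)\in\mathcal M_m$ for small $t$. In the notation of Section 4, $b_i=0$.

Let $\Omega$ be the random set of unerased sites in $[1,n]$. Then $J_n=E_\Omega H(X_\Omega)$, and at $t=0$,
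$$H(X_\Omega)''=-E\Big[E\Big[\sum_if_i\,\Big|\,X_\Omega\Big]^2\Big]-2\sum_{i<j}E\big[f_if_j\log\mu(X_\Omega)\big].$$

The sum $\sum f_i$ is a combination of at most $n$ orthogonal characters $\chi_i$. Its coefficients are functions of $U$ bounded by 4. A character survives the conditioning only if all its $m$ sites are unerased. So the first term has mean at least $-16n(1-\varepsilon)^m$.

For $i<j$, the conditional mean $E[f_if_j|U]$ vanishes unless $j=i+1$. In that case it equals $-(e_{i+\ell}-s)(e_{i+2\ell}-s)$. Also,
$$\log\mu(X_\Omega)=\text{const}+\sum\operatorname{artanh}(s^k)\,U_bU_{b+k\ell},$$
where the sum is over successive elements $b,b+k\ell$ of $\Omega$ within a residue class modulo $\ell$.

Each $U_bU_{b+k\ell}$ is a product of distinct variables $e_j$. So it has nonnegative correlation with $(e_{i+\ell}-s)(e_{i+2\ell}-s)$. Keeping only the terms with $b=i$ and $k=2$ gives
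$$\liminf_n\frac{J_n''(0)}n\ge2\varepsilon(1-\varepsilon)^2(1-s^2)^2\operatorname{artanh}(s^2)-16(1-\varepsilon)^m.$$
This is positive for large $m$.

It remains to pass to the limit. As in [3], $I_n=(1-\varepsilon)E\,H(X_0|X_{\Omega'\cap[-n,-1]})$, where $\Omega'$ is the set of unerased negative sites. By the Markov property, the conditioning can be truncated at the most recent run of $m$ unerased sites.

The distance $T$ to that run has exponential tails. The truncated entropy and its first two derivatives are bounded by a polynomial in $T$, uniformly for small $t$. So $I_n\to I_\infty$ in $C^2$ near $t=0$, and $I_\infty''(0)=\lim J_n''(0)/n>0$. ∎

### Part (b)

Put $a=(1-\varepsilon)\varepsilon^{\varepsilon/(1-\varepsilon)}$, and let $\Lambda>1$ solve $\Lambda^2=\Lambda+a$. For $\varepsilon\le1/2$ we have $\varepsilon^{1/(1-\varepsilon)}\le1/4$. So there are $t_1,t_2\in(0,1)$ with
$$t_1+t_2=1,\qquad t_1t_2=\varepsilon^{1/(1-\varepsilon)}=\frac{\varepsilon a}{1-\varepsilon}.$$
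The function
$$G(s)=\frac{as^2}{(1-\varepsilon)(\Lambda-t_1s)(\Lambda-t_2s)}$$
has nonnegative coefficients and satisfies $G(1)=1$. Let $\mu$ be the stationary renewal process in which the distance between successive ones has generating function $G$.

The channel turns each one into a zero independently with probability $\varepsilon$. So the output is a renewal process with generating function
$$\frac{(1-\varepsilon)G}{1-\varepsilon G}=\sum_{k\ge2}a\Lambda^{-k}s^k.$$
Thus an admissible output $z$ of length $n$ has probability within a constant factor of $a^{|z|}\Lambda^{-n}$, where $|z|$ is its number of ones. With $H_2$ the binary entropy,
$$D_n(x)=n\log\Lambda-|x|\big(H_2(\varepsilon)+(1-\varepsilon)\log a\big)+O(1)=n\log\Lambda+O(1).$$
Hence $C=\log\Lambda$. By Proposition 4, $\mu$ is the only optimal stationary law.

Let $u_j=10^j1$ and $s_k=\sum_{i=0}^kt_1^it_2^{k-i}\le1$. Then $\mu(u_j)$ is proportional to $\Lambda^{-j}s_{j-1}$, and $s_m^2-s_{m-1}s_{m+1}=(t_1t_2)^m\ge\varepsilon^{2m}$. Therefore
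$$\frac{\mu(u_m)\,\mu(u_{m+2})}{\mu(u_{m+1})^2}\le1-\varepsilon^{2m}.\tag{23}$$
Every Markov chain $\nu$ of order $m$ satisfies $\nu(u_m)\nu(u_{m+2})=\nu(u_{m+1})^2$. So $\mu$ is not Markov of any order, and $C^{(m)}<C$.

Now let $\varepsilon$ be small and take $\beta=\sqrt\varepsilon$. The upper bound on $C-C^{(m)}$ is Theorem 2(d).

For the lower bound, choose a fixed integer $L\ge4$ such that $\eta_{Lm}^{1/4}\le\varepsilon^{2m}/10$ for all $m$. Suppose a chain $\nu$ of order $m$ had rate at least $C-\eta_{Lm}$. By (22) at order $Lm$, the probabilities $\nu(u_m),\nu(u_{m+1}),\nu(u_{m+2})$ would agree with those under $\mu$ to within relative error $\varepsilon^{2m}/10$. This contradicts (23). Hence $C-C^{(m)}>\eta_{Lm}=\varepsilon^{Km}$. ∎
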